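\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\inner}[2]{\langle #1, #2\rangle}

\begin{document}
\title{A Short Proof of the Generalized Gr\"unbaum Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Letwin and Yaskin found the smallest and the largest fraction of the volume of a convex body that can lie beyond a hyperplane at a given relative distance from the centroid. We give a short proof of their theorem, including all equality cases. Once the cut-off volume is taken as the variable, every bound follows by comparing one concave function with straight lines.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$ and let $K\subset\RR^n$ be a \textit{convex body}, that is, a compact convex set that has interior points. We write $|\cdot|$ for volume of the appropriate dimension and $h_K(u)=\max_{x\in K}\inner{x}{u}$ for the \textit{support function}. Suppose that the \textit{centroid} $|K|^{-1}\int_K x\,dx$ is the origin. Gr\"unbaum \cite{G} proved that every half-space with the origin on its boundary contains at least the fraction $\big(\frac{n}{n+1}\big)^n$ of the volume of $K$.

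Letwin and Yaskin \cite{LY} allowed the hyperplane to move away from the centroid. For a unit vector $\xi$ and $-1<\alpha<n$, put
\[
H_\alpha^+=\{x\in\RR^n:\inner{x}{\xi}\ge\alpha h_K(-\xi)\},
\qquad
P(K)=\frac{|K\cap H_\alpha^+|}{|K|}.
\]
They found the best constants in
\begin{equation}\label{eq:main}
C_1(\alpha,n)\le P(K)\le C_2(\alpha,n)
\end{equation}
and described the extremal bodies; see Theorem \ref{thm:main} below. The planar case is due to Shyntar and Yaskin \cite{SY}. The lower bound has since been applied to Feige's conjecture in \cite{Fu}, and for simplices and $\alpha\le0$ its equality case is used in \cite{CLZ}.

The proof in \cite{LY} starts with Schwarz symmetrization. For $\alpha\le0$ it deduces \eqref{eq:main} from Gr\"unbaum's inequality. For $\alpha>0$ it constructs a truncated cone and a double cone, each by two continuity arguments, compares their centroids with that of $K$, and then minimizes a piecewise rational function over the double cones.

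The purpose of this note is to replace these steps by a single comparison. Let $J(v)$ be the area of the section that cuts off the fraction $v$ of the volume, raised to the power $n/(n-1)$. The function $J$ is concave. The sign of $P(K)-p$ is the sign of an integral of a negative power of $J$ against an explicit kernel, which changes sign at most twice. We replace $J$ by a line that meets it where the kernel changes sign. This gives each of the bounds together with its equality case. The only geometric input is the Brunn--Minkowski inequality. The inequalities of Gr\"unbaum and of Minkowski and Radon are not used; they are the cases $\alpha=0$ and $\alpha=1/n$ of the argument.

The tools are not new. The concavity of $J$ is Bobkov's description of log-concave and $s$-concave measures on the line \cite{B1}, \cite{B2}, and we include its proof. Comparing integrals through sign changes is a classical device; see \cite{KN}. For $\alpha=0$, a short proof that also integrates with respect to the cut-off volume, and rests on Jensen's inequality, was given by Fradelizi, Langharst, Liu, Mar\'in Sola and Tang \cite{FLLMT}. Our contribution is the use of the identity in Lemma \ref{lem:identity} to treat all $\alpha$ in the same way.

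\section{Preliminaries}

Fix a unit vector $\xi$. We call $\inner{x}{\xi}$ the \textit{height} of $x$, and we call hyperplanes orthogonal to $\xi$ \textit{horizontal}. A \textit{truncated cone of ratio} $\lambda\in[0,\infty]$ is a convex body that is the convex hull of two convex sets in different horizontal hyperplanes, the upper set being a translate of $\lambda$ times the lower one. Thus $\lambda=1$ gives a cylinder and $\lambda=0$ a cone with its vertex at the top. The value $\lambda=\infty$ stands for a cone with its vertex at the bottom.

For a convex body $K$, let $K_t$ be its horizontal section at height $t$, and set
\[
A(t)=\frac{|K_t|}{|K|},\qquad V(t)=\int_t^\infty A(s)\,ds.
\]
We use Brunn's theorem in the following form. \textit{On the interval $[-h_K(-\xi),h_K(\xi)]$ the function $r=A^{1/(n-1)}$ is continuous and concave, and it is positive in the interior. It is affine on a subinterval $[s,t]$ if and only if the part of $K$ between the heights $s$ and $t$ is a truncated cone.} This is the Brunn--Minkowski inequality with its equality condition \cite[Theorem 7.1.1]{Sch}, applied to the inclusion $(1-\theta)K_s+\theta K_t\subset K_{(1-\theta)s+\theta t}$.

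The function $V$ decreases strictly from $1$ to $0$ on $[-h_K(-\xi),h_K(\xi)]$. Let $T$, defined on $[0,1]$, be its inverse. Put $\kappa=(n-1)/n$ and define the \textit{profile} of $K$ by
\[
J(v)=A(T(v))^{1/\kappa}=r(T(v))^n,\qquad 0\le v\le1.
\]
Here $v=0$ corresponds to the top of $K$ and $v=1$ to the bottom. The profile is continuous on $[0,1]$, and on $(0,1)$ it is positive and satisfies $T'=-J^{-\kappa}$.

\begin{lemma}\label{lem:profile}
The profile $J$ is concave. It is affine on $[v_0,v_1]$ if and only if the part of $K$ between the heights $T(v_1)$ and $T(v_0)$ is a truncated cone.
\end{lemma}

\begin{proof}
Since $T'(v)=-r(T(v))^{1-n}$, the chain rule for one-sided derivatives gives $J'_+(v)=-n\,r'_-(T(v))$ for $0<v<1$. This is non-increasing, because $r$ is concave and $T$ is decreasing. It is constant on $(v_0,v_1)$ exactly when $r$ is affine on $[T(v_1),T(v_0)]$.
\end{proof}

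In particular, an affine function $\ell$ that is positive on $(0,1)$ is proportional to the profile of a truncated cone of ratio $(\ell(0)/\ell(1))^{1/n}$.

Now fix $\alpha\in(-1,n)$ and write $a=\alpha+1$. For $0\le p<1$ and a positive concave function $f$ on $(0,1)$, define
\[
k_p(v)=\begin{cases}-av, & \mbox{ if } v\le p,\\ 1-av, & \mbox{ if } v>p,\end{cases}
\qquad\quad
\Phi_p(f)=\int_0^1k_p(v)f(v)^{-\kappa}\,dv.
\]
The integral converges, since $\kappa<1$ and $f(v)\ge f(1/2)\min\{v,1-v\}$.

\begin{lemma}\label{lem:identity}
If the centroid of $K$ is the origin, then
\[
T(p)-\alpha h_K(-\xi)=\Phi_p(J).
\]
Consequently, for $0<p<1$ the numbers $P(K)-p$ and $\Phi_p(J)$ have the same sign, and $P(K)=0$ if and only if $\Phi_0(J)\le0$.
\end{lemma}

\begin{proof}
Put $h=h_K(-\xi)=-T(1)$. Then
\begin{equation}\label{eq:T}
T(p)+h=\int_p^1J(v)^{-\kappa}\,dv.
\end{equation}
The centroid condition says that $\int_0^1T(p)\,dp=\int tA(t)\,dt=0$. Integrating \eqref{eq:T} over $p\in[0,1]$, we therefore get $h=\int_0^1vJ(v)^{-\kappa}\,dv$. Subtracting $a$ times this equality from \eqref{eq:T} proves the identity. The remaining claims hold because $P(K)-p=V(\alpha h)-V(T(p))$.
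\end{proof}

\section{Main Results}

All the estimates below are instances of the following observation.

\begin{remark}\label{rem:compare}
Let $f_1,f_2$ be positive concave functions on $(0,1)$ and let $I\subset(0,1)$ be an open interval. Suppose that on $I$ we have $f_1\le f_2$ where $k_p>0$, and $f_1\ge f_2$ where $k_p<0$. Then
\[
\int_Ik_pf_1^{-\kappa}\ge\int_Ik_pf_2^{-\kappa},
\]
with equality if and only if $f_1=f_2$ on $I$. Indeed, $k_p\,(f_1^{-\kappa}-f_2^{-\kappa})\ge0$ on $I$, and $k_p$ has at most one zero there.
\end{remark}

\begin{theorem}[Letwin--Yaskin {\cite[Theorem 4]{LY}}]\label{thm:main}
Let $-1<\alpha<n$. Every convex body $K\subset\RR^n$ whose centroid is the origin satisfies \eqref{eq:main} with
\begin{align*}
C_1(\alpha,n)&=\begin{cases}
\left(\frac{n-\alpha}{n+1}\right)^n, & \mbox{ if } -1<\alpha\le0,\\[2pt]
\left(\frac{n}{n+1}\right)^n(\alpha+1)^{n-1}(1-n\alpha), & \mbox{ if } 0<\alpha<1/n,\\[2pt]
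0, & \mbox{ if } 1/n\le\alpha<n,
\end{cases}\\[4pt]
C_2(\alpha,n)&=\begin{cases}
1-\left(\frac{n(\alpha+1)}{n+1}\right)^n, & \mbox{ if } -1<\alpha\le0,\\[2pt]
c(\alpha,n), & \mbox{ if } 0<\alpha<n,
\end{cases}
\end{align*}
where
\begin{equation}\label{eq:c}
c(\alpha,n)=\sup_{\lambda\ge0,\ \lambda\ne1}\frac{\lambda^n-\rho(\lambda)^n}{\lambda^n-1},
\qquad
\rho(\lambda)=\frac{n(\alpha+1)}{n+1}\cdot\frac{\lambda^{n+1}-1}{\lambda^n-1}-\alpha.
\end{equation}
Both bounds are attained for every $\alpha$. Equality holds in the upper bound if and only if
\begin{itemize}
\item[(i)] for $\alpha\le0$, $K$ is a cone with a horizontal base and its vertex at the bottom;
\item[(ii)] for $\alpha>0$, $K$ is a truncated cone whose ratio maximizes $P$ among truncated cones.
\end{itemize}
Equality holds in the lower bound if and only if
\begin{itemize}
\item[(iii)] for $\alpha\le0$, $K$ is a cone with a horizontal base and its vertex at the top;
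\item[(iv)] for $0<\alpha<1/n$, $K$ is the union of two cones with a common horizontal base, and the heights of the upper and the lower cone are in the proportion $(1-n\alpha):(n+1)\alpha$;
\item[(v)] for $\alpha=1/n$, $K$ is a cone as in \textup{(i)};
\item[(vi)] for $\alpha>1/n$, $h_K(\xi)\le\alpha h_K(-\xi)$.
\end{itemize}
\end{theorem}

The substitution $\lambda=1+1/z$ turns the quotient in \eqref{eq:c} into the function $\varphi(z)$ whose supremum defines $c(\alpha,n)$ in \cite{LY}, so the two constants agree.

\begin{proof}
Let $J$ be the profile of $K$. Since $J$ is concave and non-negative on $[0,1]$,
\begin{equation}\label{eq:mono}
\frac{J(v)}{v}\ \text{ is non-increasing}\qquad\text{and}\qquad\frac{J(v)}{1-v}\ \text{ is non-decreasing.}
\end{equation}
Below, $C$ denotes a positive factor whose value does not matter.

\medskip
\noindent\textit{The upper bound for $\alpha\le0$.} Let $p=C_2(\alpha,n)$. As $a\le1$, the kernel $k_p$ is negative on $(0,p)$ and positive on $(p,1)$. Let $\ell$ be the multiple of $1-v$ that agrees with $J$ at $p$. By \eqref{eq:mono}, $J\le\ell$ on $(0,p)$ and $J\ge\ell$ on $(p,1)$. Remark \ref{rem:compare} gives
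\begin{equation}\label{eq:upper1}
\Phi_p(J)\le\Phi_p(\ell)=C\left((1-p)^{1/n}-\frac{na}{n+1}\right)=0.
\end{equation}
Hence $P(K)\le p$ by Lemma \ref{lem:identity}.

\medskip
\noindent\textit{The upper bound for $\alpha>0$.} Let $p=P(K)$. Then $p<1$, and we may assume that $p>0$, so that $\Phi_p(J)=0$. The kernel $k_p$ must therefore be positive somewhere, which means that $p<1/a$. It is positive on $(p,1/a)$ and negative outside $[p,1/a]$. Let $\ell$ be the affine function that agrees with $J$ at $p$ and at $1/a$. By concavity, $0<\ell\le J$ between these points and $\ell\ge J>0$ on the rest of $(0,1)$. Remark \ref{rem:compare} gives
\begin{equation}\label{eq:upper2}
\Phi_p(\ell)\ge\Phi_p(J)=0.
\end{equation}
Now $\ell$ is proportional to the profile of a truncated cone $L$, which we place with its centroid at the origin. By Lemma \ref{lem:identity}, $P(L)\ge p=P(K)$.

It remains to evaluate $P(L)$ when $L$ has ratio $\lambda\ne1,\infty$. Divide the affine function $r$ of $L$ by its value at the bottom. Its $n$th power at the height $T(v)$ is then $(1-v)\lambda^n+v$, by Lemma \ref{lem:profile}. Its value at the centroid is its mean over $L$, namely
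\[
m=\int_0^1\big((1-v)\lambda^n+v\big)^{1/n}\,dv=\frac{n}{n+1}\cdot\frac{\lambda^{n+1}-1}{\lambda^n-1}\ge\frac{n}{n+1}.
\]
So its affine extension takes the value $m+\alpha(m-1)=\rho(\lambda)>0$ at the height $\alpha h_L(-\xi)$. Solving $(1-v)\lambda^n+v=\rho(\lambda)^n$ for $v$, we find that $P(L)$ is the positive part of the quotient in \eqref{eq:c}. This quotient is positive at $\lambda=0$. Finally, $P(L)$ is a continuous function of $\lambda\in[0,\infty]$, as one sees by taking bodies of revolution of height $1$ with end radii $\frac{1}{1+\lambda}$ and $\frac{\lambda}{1+\lambda}$. It therefore has a maximum, and this maximum is $c(\alpha,n)>0$.

\medskip
\noindent\textit{The lower bound.} There is nothing to prove for $\alpha>1/n$, so let $\alpha\le1/n$. Put
\[
\gamma=\min\left\{1,\frac{1-n\alpha}{1+\alpha}\right\},
\qquad
p=\gamma\left(1-\frac{a\gamma}{n+1}\right)^n.
\]
Then $p=C_1(\alpha,n)$ and $0\le\gamma\le1/a$. We split the integral $\Phi_p(J)$ at $\gamma$ and show that both parts are non-negative.

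Suppose that $\gamma>0$. Then $0<p<\gamma$, and $k_p$ is negative on $(0,p)$ and positive on $(p,\gamma)$. Let $\ell$ be the multiple of $v$ that agrees with $J$ at $p$. By \eqref{eq:mono}, $J\ge\ell$ on $(0,p)$ and $J\le\ell$ on $(p,\gamma)$, so
\begin{equation}\label{eq:lower1}
\int_0^\gamma k_pJ^{-\kappa}\ge\int_0^\gamma k_p\ell^{-\kappa}
=C\left(\gamma^{1/n}-p^{1/n}-\frac{a\gamma^{1+1/n}}{n+1}\right)=0.
\end{equation}

Suppose that $\gamma<1$, that is, $\alpha>0$. On $(\gamma,1)$ we have $k_p(v)=a(1-v)-\alpha$, which is positive on $(\gamma,1/a)$ and negative on $(1/a,1)$. Let $\ell$ be the multiple of $1-v$ that agrees with $J$ at $1/a$. By \eqref{eq:mono}, $J\le\ell$ on $(\gamma,1/a)$ and $J\ge\ell$ on $(1/a,1)$, so
\begin{equation}\label{eq:lower2}
\int_\gamma^1k_pJ^{-\kappa}\ge\int_\gamma^1k_p\ell^{-\kappa}
=C\left(\frac{a(1-\gamma)}{n+1}-\alpha\right)=0.
\end{equation}
Thus $\Phi_p(J)\ge0$, and $P(K)\ge p$ by Lemma \ref{lem:identity}.

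\medskip
\noindent\textit{The equality cases.} By Remark \ref{rem:compare}, each of \eqref{eq:upper1}--\eqref{eq:lower2} is an equality exactly when $J=\ell$ on the interval of integration. Lemma \ref{lem:profile} translates this into the shape of $K$.

Equality in \eqref{eq:upper1} means that $J$ is a multiple of $1-v$, which is (i). If $\alpha>0$ and $P(K)=c(\alpha,n)$, then \eqref{eq:upper2} is an equality, since otherwise $P(L)>c(\alpha,n)$. So $J$ is affine and $K$ is a truncated cone, which gives (ii).

For $\alpha\le1/n$, Lemma \ref{lem:identity} shows that equality in the lower bound is equivalent to $\Phi_p(J)=0$. This holds exactly when $J$ is a multiple of $v$ on $(0,\gamma)$ and a multiple of $1-v$ on $(\gamma,1)$. In other words, $K$ consists of an upper cone of volume $\gamma|K|$ and a lower cone of volume $(1-\gamma)|K|$ with a common horizontal base, one of them being absent if $\gamma$ is $0$ or $1$. The heights of these cones are proportional to their volumes, so we obtain (iii), (iv) and (v). Condition (vi) restates $P(K)=0$. It is satisfied by the cone in (v), for which $h_K(\xi)=h_K(-\xi)/n$.
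\end{proof}

The description in (ii) can be made more precise.

\begin{remark}
For each $\alpha\in(0,n)$, the maximizing ratio in (ii) is unique. Indeed, let $p=c(\alpha,n)$ and suppose that there are two such ratios. The corresponding affine profiles $\ell_0,\ell_1$ are not proportional, and $\Phi_p(\ell_0)=\Phi_p(\ell_1)=0$. The function
\[
f=\big(\ell_0^{-\kappa}+\ell_1^{-\kappa}\big)^{-1/\kappa}
\]
then satisfies $\Phi_p(f)=0$. The vectors $(\ell_0(v),\ell_1(v))$ for different $v$ are not proportional, so $f$ is strictly concave by Minkowski's inequality with the negative exponent $-\kappa$ \cite[\S2.11]{HLP}. The argument for \eqref{eq:upper2}, applied to $f$ in place of $J$, now yields a positive affine function $\ell$ with $\Phi_p(\ell)>0$. The corresponding truncated cone has $P(L)>c(\alpha,n)$, a contradiction.
\end{remark}

\end{document}
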